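# Dynamic Suffix Arrays at the Cost of One Range Query

Claude

*Autonomous unpublished manuscript*

## Abstract

We maintain a text under insertions, deletions, substitutions and cut-paste, and answer suffix array and inverse suffix array queries in $O((\log N/\log\log N)^2)$ time with $O(\log^{3+\varepsilon}N)$ update time. All bounds are deterministic and worst-case. The best previous query times with polylogarithmic updates, due to Kempa and Kociumaka, were $O(\log^4N)$ and $O(\log^5N)$. A second parameter setting gives $O(\log^2N)$ queries and also slightly improves their stated update bound. We show that any further improvement in query time would improve the best known bound for dynamic planar range counting.

## 1. Results

For a text $T[1..n]$, $\mathrm{SA}[q]$ is the starting position of the $q$-th smallest suffix, and $\mathrm{ISA}$ is the inverse permutation. An *update* inserts, deletes or substitutes a letter, or moves a substring to another place (*cut-paste*). Let $N$ bound both the text length and the size of the integer alphabet. We use a word RAM with $\Omega(\log N)$-bit words.

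**Previous work.** Amir and Boneh [1] obtained $O(\log^5 n)$-time SA queries with $\tilde O(n^{2/3})$-time edits. They also obtained $O(\log^4n)$-time ISA queries with $\tilde O(\sqrt n)$-time substitutions. Kempa and Kociumaka [2] made all operations polylogarithmic, and their bounds are the best we know of. Nishimoto and Tabei [3] achieved compressed space, with $O(\log^7n)$ time for SA and $O(\log^5n)$ for ISA.

| | SA query | ISA query | Update |
|---|---|---|---|
| [2] | $O(\log^4N)$ | $O(\log^5N)$ | $O(\log^3N(\log\log N)^2)$ |
| Theorem 1(a) | $O(\log^2N)$ | $O(\log^2N)$ | $\log^3N\log\log N\,(\log^*N)^{O(1)}$ |
| Theorem 1(b) | $O((\frac{\log N}{\log\log N})^2)$ | $O((\frac{\log N}{\log\log N})^2)$ | $O(\log^{3+\varepsilon}N)$ |

**Theorem 1.** There is a constant $c_0$ such that the following holds for every power of two $b$ with $c_0\log^*N\le b\le(\log N)^{1/c_0}$. An initially empty text can be maintained deterministically in $(n+1)\log^{O(1)}N$ space, with worst-case time
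$$O((\log_bN)^2)\ \text{ per SA or ISA query},\qquad b^{O(1)}\log^3N\log\log N\ \text{ per update}.$$
In particular, (a) $b=\Theta(\log^*N)$ and (b) $b=(\log N)^{\Theta(\varepsilon)}$, for any sufficiently small fixed $\varepsilon>0$, give the bounds in the table.

The same query bounds follow for entries of the Burrows–Wheeler transform and the LCP array. Each needs at most two SA queries and one letter access or longest common extension query.

**Theorem 2.** Suppose a cell-probe structure with $\Theta(\log n)$-bit cells maintains a length-$n$ text over four letters, supporting substitutions in time $t_u(n)$ and either SA or ISA queries in time $t_q(n)$. Then dominance counting for up to $U$ points in $[1..U]^2$ can be done with insertion time $O(t_u(n)+\log U)$ and query time $O(t_q(n)+\log U)$, where $n=\Theta(U^3)$.

With polylogarithmic updates, the best known query time for dominance counting is $O((\log U/\log\log U)^2)$; see [4, 5]. Theorem 1(b) matches it. Larsen, Weinstein and Yu [5] proved that polylogarithmic worst-case update time forces query time $\log^{3/2}U/(\log\log U)^{O(1)}$, and Theorem 2 transfers this bound to SA and ISA. We do not close the remaining gap. Ko [6] notes that the corresponding gap for range parity is open.

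**Method and credit.** As in [2], a query follows longer and longer prefixes of the target suffix, using synchronizing positions [7] and range queries. The ordering of periodic suffixes by type and length also appears in [1, 2, 7].

The new ingredient is a dynamic range structure whose cost depends on the ratio between the size of the range and the multiplicity of the answer (Proposition 3). We arrange every step of a suffix query, including the periodic steps, so that these ratios telescope. The entire query then costs as much as one range query.

## 2. Preliminaries

Put $h=\lceil\log_bN\rceil$ and write $O^*(f)$ for $b^{O(1)}f$. We take $c_0$ and $N$ large enough that each fixed polynomial in $b$ used below is $O(h)$. Set $T[i]=\bot$ for $i\notin[1..n]$, where $\bot$ is smaller than every letter. Write $T[i..j)=T[i..j-1]$.

**Periodicity.** The Fine–Wilf lemma says that a string with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$. It has the following standard consequences.

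- **(P1)** If $W$ has smallest period $p$, so does every substring of length at least $2p$.
- **(P2)** Let $W$ have smallest period $p\le q$ and length at least $2q$, and let $c$ be a letter. If the last $2q+1$ letters of $Wc$ have a period at most $q$, then $Wc$ has period $p$.
- **(P3)** If $|W|>2q$ and every substring of length $2q+1$ has a period at most $q$, then so does $W$. This follows from (P2) by induction.

**Near and far positions.** An update cuts the padded text into $O(1)$ pieces and reassembles them, possibly dropping or adding a letter. A position $i$ is *$r$-far* if $T[i-r..i+r]$ lies in one retained piece, and *$r$-near* otherwise. The far positions of the old and new texts correspond naturally. The near positions form $O(1)$ intervals of length $O(r)$.

**Lists.** Every list has $N^{O(1)}$ elements and is stored in a $(b,2b)$-tree with parent pointers, of height $O(h)$. A fusion node [8] on $O(b)$ integers is built in $b^{O(1)}$ time and answers predecessor queries in constant time. Each tree node keeps, in fusion nodes, the prefix sums over its children and the running minima from each child in both directions. This supports the following in $O(h)$ time:

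- converting between an element and its index;
- evaluating and searching prefix sums, and searching by an integer key;
- finding the nearest element on either side whose value is below a threshold.

Insertion, deletion, splitting and concatenation take $O^*(\log N)$ time. A set of text positions is stored as a list of gaps, so it can follow the pieces of an update in $O^*(\log N)$ time.

We use three further published tools.

1. **Order maintenance** [9]. A list can support insertion, deletion and order comparison in $O(1)$ deterministic worst-case time.
2. **Deterministic coin tossing** [10]. On directed paths properly coloured with $O(N)$ colours, a maximal independent set can be computed by a deterministic rule that inspects only the coloured neighbourhood of radius $O(\log^*N)$.
3. **Dynamic longest common extension (LCE)** [11, Theorems 1 and 2]. The signature encoding supports letter access and forward and backward LCE queries in $O(\log N\log^*N)$ time. Single-letter edits and inserting a copy of a substring take $O(\log N\log^*N)$ dictionary operations. We use balanced trees as dictionaries.

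In the last structure, cut-paste is a copy followed by a deletion. Deletion takes $O(\log N\log^*N)$ dictionary operations, plus $O(1)$ per discarded signature [11, §4]. Here the deleted substring and the two parts around it all still occur in the text. Hence only ancestors of their common sequences are discarded, and there are $O(\log N\log^*N)$ of these [11, §3].

Thus LCE queries and substring comparisons take $O^*(\log N)$ time, and maintaining them takes $O^*(\log^2N)$ time per update.

## 3. Range queries sensitive to multiplicity

Consider a list of *items*. Each has a key from an ordered set and is either *real* or *dummy*. For a contiguous sublist $R$, define:

- $\mathrm{rank}(R,a)$, for an item $a\in R$: the number of real items of $R$ whose key is smaller than that of $a$.
- $\mathrm{select}(R,q)$: a real item $a\in R$ whose key is the $q$-th smallest, with multiplicity, among the real items of $R$.

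**Proposition 3.** Both queries can be answered in time $O(h(1+\log_b(|R|/m')))$, where $m'$ is the number of items of $R$ with the key of $a$. For select, $m'$ counts only real items. An insertion or deletion takes $O^*(\log^2N\log\log N)$ time plus $O(\log N)$ key comparisons. All bounds are deterministic and worst-case.

### 3.1 Two lemmas

**Lemma 4 (windows).** Fix $M\ge1$. We can maintain a partition of a list into contiguous *blocks* of at most $M$ elements. Each block has a *window*, an interval of at most $3M$ elements containing it, and:

1. Every interval of at most $M$ elements lies in some window and meets $O(1)$ windows.
2. An insertion or deletion takes $O^*(\log N)$ time. Only $O(1)$ elements change their block or the set of windows containing them.
3. A nonempty list with fewer than $M$ elements has one block.

*Proof.* Call a block *full* if it has $M$ elements. We keep the invariant that no two non-full blocks are adjacent, and we discard empty blocks. This gives (3).

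If an insertion overfills a block, pass its last element to its right neighbour if that neighbour is non-full. Otherwise make that element a new block. If a deletion hits a full block with a non-full neighbour, take the adjacent element from that neighbour. In all other cases the invariant needs no repair.

The window of a block $B$ is $B$ together with $|B|$ elements on each side, as far as they exist. Unless there is only one block, an interval of at most $M$ elements either meets a full block or lies in a block adjacent to one. In both cases it lies in that full block's window. Since one of any two adjacent blocks is full, the interval meets $O(1)$ windows.

An update affects $O(1)$ windows and moves each of their ends by $O(1)$ elements. A created or destroyed window has at most three elements. This proves (2). ∎

Each element stores pointers to its block and windows. The packed estimates in the next lemma adapt an idea of Brodal, Gfeller, Jørgensen and Sanders [4].

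**Lemma 5 (coloured lists).** Let $K=\Theta(b^2)$. Consider a list of real or dummy coloured points, with at most $K$ colours present at a time. Colours are linearly ordered, and two colours keep their order while both are present. We can support updates in $O^*(\log N)$ time and the following queries on an index range $R$ in $O(h)$ time.

1. Given an interval of colours, count the points, or the real points, of $R$ with those colours. Also return one such real point, if there is one.
2. Given an integer $1\le\mu\le N^{O(1)}$, estimate for every colour its number of real points in $R$. The error is at most $\mu/(4Kb^K)$ for each colour whose true number is at most $\mu$.

*Proof.* Give each present colour a fixed slot in $[1..K]$. Each tree node stores a mask of the slots occurring below it. For every interval of these colours, it stores the prefix counts over its children, with fusion nodes.

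For (1), build masks of the colours before the query interval and of those up to its end. At each node, intersect these with the node's mask and count the ones. This identifies the relevant local interval of colours. With $\lceil\log(K+1)\rceil$ bits per slot, counting takes one multiplication. Counting or locating a point therefore costs $O(1)$ per node on $O(1)$ root-to-leaf paths.

For (2), let $u=\lfloor\log N/(8K)\rfloor$. For each prefix of a node's children and each multiple $\sigma=O(\log N)$ of $u$, store one word with a $4u$-bit field per slot. The field holds $\lfloor\text{count}/2^\sigma\rfloor\bmod 2^{3u}$.

Choose the least multiple $\sigma\ge0$ of $u$ with $\mu\le2^{\sigma+2u}$. Add the words along the path to each end of $R$; no field overflows. Unpack both sums and subtract modulo $2^{3u}$.

For a colour with true count $v\le\mu$, the result is the residue of an integer within $O(h)$ of $v/2^\sigma\in[0,2^{2u}]$. That integer is therefore determined. Multiplying it by $2^\sigma$ gives the exact count if $\sigma=0$. Otherwise $\mu>2^{\sigma+u}$, so the error is $O(h\mu/2^u)\le\mu/(4Kb^K)$.

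A node can be recomputed from its children in $b^{O(1)}$ time, which gives the update bound. ∎

### 3.2 Proof of Proposition 3

**The structure.** Replace each item $a$ by three consecutive *points* $a^-,a^0,a^+$. The point $a^0$ is real if $a$ is real, and all other points are dummy. The *key order* sorts points by key, then by sign, with remaining ties broken by insertion time. A *group* consists of the points with a given key and sign. Each point knows its group. We keep both the list order and the key order in order-maintenance structures.

Let $D_{\max}=O(h)$ be a power of two such that $b^{D_{\max}}$ exceeds four times the maximum number of points. For each $D\in\{1,2,4,\dots,D_{\max}\}$ and each $t\in\{D,2D,\dots,D_{\max}\}$, apply Lemma 4 to the list with $M=b^t$. Put $s_0=\max(0,t-2D)$. For each resulting window $X$, store the following.

- The points of $X$ in key order, with Lemma 4 applied for $M=b^s$, for every $s\in[s_0..t+2]$. Call the results *$s$-blocks* and *$s$-windows*.
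- For each $s\ge s_0+2$ and each $s$-window $W$, a coloured list $\Lambda(W)$ of the points of $W$ in list order. The colour of a point consists of its $(s-2)$-block, its $(s-1)$-block, and its set of $(s-1)$-windows.

Each colour is an interval in key order. Indeed, an $(s-1)$-window contains a whole $(s-1)$-block, so it cannot lie strictly between two points of one such block. By Lemma 4(1), $W$ has at most $K=\Theta(b^2)$ colours. Each $(s-1)$-window inside $W$ is a union of consecutive colours.

**Updates.** A new key is placed using $O(\log N)$ key comparisons. For each pair $(D,t)$, only $O(1)$ points enter or leave windows $X$. Each such event causes $O(1)$ insertions, deletions or recolourings in lists $\Lambda(W)$ for each of $O(D)$ values of $s$. We remove the affected points first and then reinsert them, finding their places by order comparisons. The number of list operations is
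$$\sum_D (D_{\max}/D)\cdot O(D)=O(h\log h),$$
and each takes $O^*(\log N)$ time.

**Descent.** From now on let $m$ be the number of points in $R$. The *weight* of a set is the number of real points of $R$ in it. Fix $D$ and put $\delta=\lfloor m/b^D\rfloor$.

Take the least positive multiple $t$ of $D$ with $b^t\ge m$, and a window $X\supseteq R$ for $(D,t)$. Since $b^{t-D}\le m$, we have $b^{s_0}\le\max(1,\delta)$.

We descend towards a point $\pi\in R$ in stages $s=t+2,\dots,s_0+2$. At stage $s$ we have:

- an interval $I\ni\pi$ of $X$ in key order, with $|I|\le b^{s-1}$;
- an $s$-window $W$ containing $I$ and the $3b^{s-1}$ points of $X$ on each side of it, as far as they exist;
- the index range of $R$ in $\Lambda(W)$, and the weight of the points before $W$.

Initially $I=W=X$, by Lemma 4(3). At each stage we determine the colour $c$ of $\pi$ and replace $I$ by $I\cap c$. Then $|I|\le b^{s-2}$.

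If another stage follows, choose an $(s-1)$-window $W'$ containing $I$ and $3b^{s-2}$ points on each side. It exists because $7b^{s-2}\le b^{s-1}$, and it is one of the $O(1)$ windows containing the first point of $I$. Since $|W'|\le3b^{s-1}$, we have $W'\subseteq W$. Lemma 5(1) gives the index range of $R$ in $\Lambda(W')$ and the weight before $W'$.

Apart from determining $c$, each stage costs $O(h)$, so the descent costs $O(Dh)$. The final colour has at most $\max(1,\delta)$ points.

**Rank.** Descend towards $a^-$, whose colours are stored. If the first point of the final colour is in the group of $a^-$, return the weight before that colour. If its last point is in that group, return the weight up to and including that colour. Both answers are correct because the group is contiguous in key order and has weight zero.

If $m'\ge\max(1,\delta)$, the group cannot lie strictly inside the final colour, so one of the tests succeeds. Trying $D=1,2,4,\dots$ gives the claimed time. Using $a^+$ instead counts the real items whose key is at most that of $a$.

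**Approximate selection.** We next find, in $O(Dh)$ time, a real point of $R$ whose rank in key order is within $\delta$ of a given $q$. Descend towards the unknown $q$-th real point $\pi$ of $R$. Maintain an upper bound $\mu$ on the weight of $I$, initially $m$. Two exact counts test whether $\pi$ has a given colour.

At each stage, test the first and last colours meeting $I$. If both tests fail, $\pi$ lies in the intervening colours $c_1<\dots<c_r$, and we know its rank $q'$ among them. These colours are contained in $I$. Lemma 5(2) therefore gives estimates $S'_i$ of the weights of $c_1\cup\dots\cup c_i$, with error at most $\eta=\mu/(4b^K)$.

Let $i_1$ be least with $S'_{i_1}\ge q'-\eta$. Let $i_2$ be least with $S'_{i_2}\ge q'+\eta$, or $r$ if there is none. The colour of $\pi$ has index in $[i_1..i_2]$. The colours strictly between $c_{i_1}$ and $c_{i_2}$ have total weight at most $4\eta$.

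Test $c_{i_1}$ and $c_{i_2}$. If both tests fail, set $\mu\leftarrow\lfloor\mu/b^K\rfloor$ and proceed as follows.

- If $\mu\le\delta$, return any real point of $R$ in the colours strictly between them.
- Otherwise test every colour, in $O(Kh)$ time, and continue the descent.

If the second case occurs $f$ times, then $m/b^{Kf}>m/b^D$. Hence $Kf<D$, and these exhaustive tests cost $O(Dh)$ in total. If the descent finishes, return any real point of $R$ in the final colour. In either case the rank error is at most $\delta$.

**Select.** For $D=1,2,4,\dots$, run approximate selection for whichever of $q-\delta$ and $q+\delta$ are valid ranks. For each candidate $a$, attempt the counts for $a^-$ and $a^+$ with the same $D$. Accept $a$ if both attempts succeed and show that its key is the $q$-th smallest.

The correct key occupies $m'$ consecutive ranks, including $q$. Once $m'>4\delta$, these ranks include $[q-2\delta..q]$ or $[q..q+2\delta]$. Then one candidate is correct and its verification succeeds. This happens for $D=O(1+\log_b(m/m'))$, and the costs form a geometric series. ∎

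## 4. Markers

Let $\ell_k=b^k$, and let $H$ be least with $\ell_H>N+1$. A string is *$k$-periodic* if it has a period at most $\ell_k/4$. The *$k$-context* of a position $e$ is $T[e-\ell_k..e)$.

The next lemma is a variant of the dynamic locally sparse synchronizing sets of [2]. We include a proof, using locally consistent parsing in the style of [12, 13].

**Lemma 6.** In $O^*(\log^3N)$ time per update, we can maintain sets $E_0=[2..n+1],E_1,\dots,E_H$ with the following properties. Elements of $E_k$ are called *$k$-markers*, and all lie within $O(\ell_k)$ of the text.

- **(M1)** At any time, positions with equal $k$-contexts are both $k$-markers or both not.
- **(M2)** Any $\ell_k$ consecutive positions contain $O(b)$ $k$-markers.
- **(M3)** For $k\ge1$, if $[i+\ell_k..i+3\ell_k]$ contains no $k$-marker, then $T[i..i+3\ell_k)$ is $k$-periodic.
- **(M4)** For $k\ge1$, if the $k$-context of $e$ is not $k$-periodic but becomes so after deleting its first or last letter, then $e\in E_k$.
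- **(M5)** An update does not change membership in $E_k$ at $\ell_k$-far positions.

*Proof.* **Anchors.** We construct sets $A_0\supseteq A_1\supseteq\cdots$ for $O(\log N)$ levels, starting from $A_0=\{i:T[i]\ne T[i-1]\}$. Put $\rho_t=C2^t\log^*N$ for a large constant $C$. The invariants are:

1. Distinct anchors of $A_t$ are at least $2^t$ apart.
2. If $A_t$ misses $[i-2^{t+1}..i'+2^{t+1}]$, then $T[i..i']$ has a period at most $2^t$.
3. Membership of $a$ in $A_t$ is determined by $T[a-\rho_t..a+\rho_t]$, and is unchanged by an update if $a$ is $\rho_t$-far.

They hold for $t=0$. Give each $a\in A_t$ an integer name in $[1..O(N)]$ identifying the string $T[a..a+2^{t+3})$. Consecutive anchors are *close* if their distance is less than $2^{t+1}$. They are *twins* if they are close and have equal names. An anchor is *inner* if it has a twin on both sides.

Discard the inner anchors. Closeness joins the remaining anchors into paths. Colour each by its name and one bit recording whether it has a twin on its left. This colouring is proper: of two remaining twins, only the second has a left twin. Let $A_{t+1}$ be the maximal independent set given by coin tossing.

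Invariant 1 follows from independence. Invariant 3 follows because the rule inspects only anchors and names within distance $\rho_t$, and $\rho_{t+1}=2\rho_t$.

For invariant 2, suppose $A_{t+1}$ misses $[i-2^{t+2}..i'+2^{t+2}]$. By maximality, every anchor of $A_t$ in $J=[i-2^{t+1}..i'+2^{t+1}]$ is inner. If there is none, use induction. Otherwise a sequence of twins extends past both ends of $J$. For twins $a<a'$, the string $T[a..a'+2^{t+3})$ has period $a'-a<2^{t+1}$. Thus every substring of length $2^{t+2}+1$ starting in $J$ has a period at most $2^{t+1}$, and (P3) applies.

Keep the names in a balanced search tree ordered by their strings. On an update, remove the $\rho_t$-near anchors, retain the names of all other anchors, and recompute the near part level by level. Each level involves $O(\log^*N)$ anchors, with $O(\log N)$ string comparisons each. The total time is $O^*(\log^3N)$.

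**From anchors to markers.** Fix $k\ge1$, write $\ell=\ell_k$, and choose $t$ with $2^t=\ell_{k-1}$. Then $\rho_t<\ell/2$. Let $E_k$ consist of $A_t+\ell/2$ and the positions required by (M4). Properties (M1), (M4) and (M5) are immediate.

Each position required by (M4) is at a fixed offset from an end of a maximal $k$-periodic fragment of length at least $\ell-1$. By (P3), distinct such fragments overlap in fewer than $\ell/2$ letters. Together with invariant 1, this gives (M2).

Under the hypothesis of (M3), invariant 2 shows that $T[i+\ell..i+2\ell)$ is $k$-periodic. Slide this fragment left and right inside $T[i..i+3\ell)$. By (M4) it stays $k$-periodic, and (P3) gives (M3).

**Finding the positions in (M4).** Every fragment of length $\ell-1$ contains some $F=T[i..i+3\ell/4)$ with $i$ divisible by $\ell/4$. Only $O(1)$ such fragments $F$ are relevant to the $\ell$-near positions. It suffices to find the smallest period $p$ of each, when $p\le\ell/4$. Two LCE queries then give its maximal periodic extension.

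If $F$ consists of $\bot$'s, then $p=1$. Otherwise let $\kappa<k$ be largest with $\ell_\kappa/4<p$. Then $F$ contains the context of a $\kappa$-marker. This is clear for $\kappa=0$. For $\kappa\ge1$, its failure would give $F$ a period at most $\ell_\kappa/4$, by (M3) and (P3).

By periodicity and (M1), the first $\kappa$-marker $e\ge i+\ell_\kappa$ satisfies $e<i+\ell_\kappa+p$, and $e+p$ is also a $\kappa$-marker. Since $p\le\ell_{\kappa+1}$, it is among the next $O(b^2)$ markers. Trying all $\kappa$ gives $O(b^2h)$ candidate periods, each tested by one LCE query. Over all $k$, this takes $O^*(\log^3N)$ time. ∎

## 5. Proof of Theorem 1

### 5.1 What is stored

Fix a level $k<H$ and write $L=\ell_{k+1}$.

**The table.** Sort the $k$-markers $e$ by the reverse of $T[e-L..e)$, and store the longest common prefix lengths of neighbours. In this order, each marker contributes $O(b)$ consecutive items to an instance of Proposition 3:

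- one real item with key $T[e..e+3L)$;
- a dummy item with key $T[e..e')$ for each $e'$ with $e<e'<e+3L$ such that $e'\in E_{k+1}$ or $e'=e+L$.

Keys are ordered lexicographically, with a proper prefix preceding its extensions.

**Chains.** The *shape* of a position $e$ is $T[e-\ell_k..e+L)$. A $k$-marker is *periodic* if its shape has smallest period $p\le L/4$. It then stores $p$. Its *chain* is the maximal progression
$$e_0,\ e_0+p,\ \dots,\ e_0+gp$$
of positions that contains it and has a common shape. By (M1) all these positions are markers, so the chain is finite.

The fragment $T[e_0-\ell_k..e_0+gp+L)$ has period $p$. By maximality of the chain, this period extends by fewer than $p$ letters in each direction. Define:

- the *head* $\alpha<p$, the length of the extension to the left;
- the *break* $z$, the first position on the right with $T[z]\ne T[z-p]$;
- the *tail*, $T[e_0+gp+L..z]$;
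- the *type*, which is $-$ if $T[z]<T[z-p]$ and $+$ otherwise.

The chain's record is attached to its last marker. We keep the last markers of all level-$k$ chains in a position list.

The chain of a periodic marker $e$ can be found in $O(h)$ time. Let $f\ge e$ be the first position in that list. Its shape lies inside the periodic fragment of $e$'s chain. By (P1), the chain of $f$ has the same period, and hence the same break $z$. The last marker of $e$'s chain is then $e+p\lfloor(z-L-e)/p\rfloor$.

**Families.** Group the chains into *families* by shape, using a balanced search tree. For each family and each type, store:

- an instance of Proposition 3 whose items are the chains, all real, listed by $gp+\alpha$ and keyed by their tails;
- the pairs $(g,\alpha)$, in the structure of the next lemma.

**Lemma 7.** For a multiset of pairs $(g,\alpha)$ of nonnegative integers bounded by $N^{O(1)}$, put
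$$C_d(y)=\sum_{g\ge y}\bigl(g-y+[\alpha\ge d]\bigr).$$
With $O^*(\log^2N)$ update time, we can evaluate $C_d(y)$ for $y\ge0$ in time $O(h(1+\log_b(y+1)))$. Given $d$ and $1\le r\le C_d(0)$, we can find the largest $y$ with $C_d(y)\ge r$ within the same bound.

*Proof.* Consider the intervals $[ub^{i+1}..ub^{i+1}+vb^i)$ with $i,u\ge0$ and $1\le v<b$, for $O(h)$ values of $i$. For each interval containing some $g$, store the sum of its $g$'s and the sorted list of their $\alpha$'s. Do the same for the entire multiset. Keep the intervals in a dictionary with $O(h)$ search time.

Each pair belongs to $O(bh)$ lists, giving the update bound. The base-$b$ expansion of $y$ splits $[0..y)$ into $O(1+\log_b(y+1))$ of the intervals. Subtracting their contributions from the total evaluates $C_d(y)$.

For the search, put $\Phi(y)=\sum\max(0,g+1-y)$. Then
$$\Phi(y+1)\le C_d(y)\le\Phi(y).$$
If $y^*$ is largest with $\Phi(y^*)\ge r$, the answer is therefore $y^*$ or $y^*-1$. One evaluation decides which.

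To find $y^*$, use a binary tree with root $[1..\infty)$. The node $[2^i..\infty)$ has children $[2^i..2^{i+1})$ and $[2^{i+1}..\infty)$, and finite intervals are halved. Store only the nodes containing some value $g+1$, with the number and sum of those values.

If $\Phi(1)<r$, then $y^*=0$. Otherwise descend while accumulating the number and sum of the values to the right. This evaluates $\Phi$ at each splitting value in constant time. We reach $y^*$ in $O(\log(y^*+2))$ steps, which is within the bound because $\log b=O(h)$. ∎

### 5.2 The query algorithm

The *target* is the suffix of rank $q$ in an SA query, or the suffix at the given position in an ISA query. For a prefix $P$ of the padded target, let $\mathrm{occ}(P)$ be its number of occurrences, and put
$$\mathrm{low}(P)=\bigl|\{i\in[1..n]:T[i..i+|P|)<P\}\bigr|.$$

A *state at level $k$* consists of an occurrence $T[j..e)$ of a target prefix $P$, together with $\mathrm{low}(P)$, such that:

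- $\ell_k\le|P|<\ell_{k+1}$ and $e\in E_k$;
- the last $\ell_k$ letters of $P$ do not occur earlier in $P$.

In an ISA query, $j$ is always the given position.

We start at level $0$, with $P$ the first letter of the target. The level-$0$ markers are sorted primarily by their preceding letter. In an SA query, the $q$-th marker therefore identifies $P$. In both queries, $\mathrm{low}(P)$ is the number of markers before those preceded by $P$.

If $e>n+1$, then $P$ contains $\bot$ and occurs only once. The target then starts at $j$ and has rank $\mathrm{low}(P)+1$, so we stop. Otherwise $k<H$, and we take the following step, with $L=\ell_{k+1}$.

**Preparation.** Using the stored common prefix lengths, find the interval of markers around $e$ in the table that are preceded by $P$. By (M1), these markers correspond exactly to the occurrences of $P$. Let $R$ be the range of their items.

In an SA query, call $\mathrm{select}(R,q-\mathrm{low}(P))$. Replace $e$ by the returned marker and $j$ by $e-|P|$. Now, in both kinds of query, $T[j..e+3L)$ is a prefix of the target.

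For every dummy item $a$ of $e$, with key $T[e..e')$, we have
$$\mathrm{low}(T[j..e'))=\mathrm{low}(P)+\mathrm{rank}(R,a).\tag{1}$$

**Case 1: $[j+L..j+3L]$ contains a $(k+1)$-marker.** Let $e'$ be the first one, and put $P'=T[j..e')$. Since $e<e'<e+3L$, equation (1) gives $\mathrm{low}(P')$. By (M1) and the minimality of $e'$, the last $L$ letters of $P'$ do not occur earlier in it. We obtain a state at level $k+1$.

By (M1), every occurrence of $P'$ contributes to $R$ a dummy item with the key used in (1).

**Case 2: there is no such marker.** By (M3), $T[j..j+3L)$ has smallest period $p\le L/4$. This fragment contains the shape of $e$, so by (P1) the marker $e$ is periodic with period $p$. Put
$$Q=T[j..e+L),\qquad d=e-\ell_k-j.$$
We have $d<p$, since otherwise the last $\ell_k$ letters of $P$ would also occur $p$ positions earlier in $P$.

Compute $\mathrm{low}(Q)$ by (1). Every occurrence of $Q$ contributes a dummy item with the key used there. Then find the chain and family of $e$.

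The occurrences of $Q$ correspond exactly to the markers $e_0+ip$ in chains of this family for which $i\ge1$ or $\alpha\ge d$. Give such an occurrence the *height* $y=g-i$ and the type of its chain. Its suffix begins with $Q$, continues periodically for $yp$ letters, and then has the chain's tail.

The number of occurrences with type $\theta$ and height at least $y$ is thus the quantity $C_d^\theta(y)$ of Lemma 7. Comparing each suffix with the infinite periodic extension of $Q$ gives their order:

1. first those of type $-$, by increasing height;
2. then those of type $+$, by decreasing height.

Within one type and height, suffixes with different tails are ordered by their tails. No tail is a proper prefix of another, since each ends at its first deviation from the same periodic string.

In an ISA query, the chain of $e$ gives the target's type, height and tail. In an SA query, put $r=q-\mathrm{low}(Q)$ and use Lemma 7.

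- If $r\le C^-_d(0)$, the type is $-$. The height is the largest $y$ with $C^-_d(y)\ge C^-_d(0)-r+1$.
- Otherwise the type is $+$. The height is the largest $y$ with $C^+_d(y)\ge r-C^-_d(0)$.

The number of occurrences of $Q$ with an earlier type and height is
$$\beta=\begin{cases}C^-_d(0)-C^-_d(y)&\text{for type }-,\\ C^-_d(0)+C^+_d(y+1)&\text{for type }+.\end{cases}$$

Because $\alpha,d<p$, the occurrences with the target's type and height correspond to the chains of that type with $gp+\alpha\ge yp+d$. These form a range $R'$, found in $O(h)$ time. Let $a$ be the chain of $e$ in an ISA query, and let $a=\mathrm{select}(R',r-\beta)$ in an SA query.

Let $P'$ consist of $Q$, its periodic continuation by $yp$ letters, and the tail of $a$. Then $P'$ is a prefix of the target, and
$$\mathrm{low}(P')=\mathrm{low}(Q)+\beta+\mathrm{rank}(R',a).$$
Exactly $\mathrm{occ}(P')$ items of $R'$ have the key of $a$.

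Let $z$ be the break of $a$, so an occurrence of $P'$ ends at $z$. The periodic part of $P'$ contains no $\bot$, so $L<|P'|\le n+1$. Choose $k'$ with $\ell_{k'}\le|P'|<\ell_{k'+1}$. Then $k<k'<H$.

The $k'$-context of $z+1$ has period $p\le\ell_{k'}/4$ after deleting its last letter. By (P2), the whole context is not $k'$-periodic. Hence $z+1\in E_{k'}$ by (M4), and this context does not occur earlier in $P'$. We obtain a state at level $k'$.

### 5.3 Query time

Let $\nu_i$ be the number of occurrences of the target's prefix of length $\ell_i$. Then $n\ge\nu_0\ge\nu_1\ge\dots\ge1$. Consider a step from level $k$ to level $k'$.

The step makes $O(1)$ calls to Proposition 3, each on a range of $O(b\nu_k)$ items. In each call, the multiplicity $m'$ is at least the number of occurrences of one of $T[j..e+3L)$, $Q$ or $P'$. These are target prefixes of length at most $\ell_{k'+1}$. Hence $m'\ge\nu_{k'+1}$.

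In Case 2, the positions $e,e+p,\dots$ up to $e+L$ are all $k$-markers. By (M2), $L/p=O(b^2)$. Thus $y\le|P'|/p=O(b^{k'-k+2})$, and the calls to Lemma 7 cost $O(h(k'-k))$.

All other work takes $O(h)$ time. The step therefore costs
$$O\Bigl(h\Bigl(k'-k+\log_b\frac{\nu_k}{\nu_{k'+1}}\Bigr)\Bigr).$$
Over the whole query, the differences $k'-k$ sum to at most $H=O(h)$. Each factor $\nu_i/\nu_{i+1}$ appears in at most two steps, so the logarithms sum to at most $2\log_bn$. The total time is $O(h^2)$.

### 5.4 Updates and space

Call a $k$-marker *dirty* if it is $4\ell_{k+1}$-near. By (M2), each level has $O(b^2)$ dirty markers in the old and new texts.

By (M5), every other marker keeps its sorting string and all its items. If a chain has no dirty marker, its maximal periodic fragment and the adjacent letters lie in one retained piece. It is therefore a chain in both texts, with the same $g$, head, tail and type. We update in four steps.

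1. In the old text, find the chains through dirty markers. Delete these chains and the table entries of all dirty markers.
2. Update the LCE structure, the position lists and the markers.
3. Insert the new dirty markers and their items. If such a marker $e$ is periodic, then $e+p$ is among the next $O(b^2)$ markers. Find $p$ by testing these candidates with LCE queries.
4. For each new dirty periodic marker, two LCE queries give its maximal periodic fragment, which determines its chain. Insert each distinct chain into its family.

Every stored string is represented relative to a current marker, so a comparison takes $O^*(\log N)$ time. Each level has $O^*(1)$ insertions and deletions. By Proposition 3 and Lemma 7, each costs $O^*(\log^2N\log\log N)$. Including Lemma 6, an update takes $O^*(\log^3N\log\log N)$ time.

There are $O^*(n+\log N)$ anchors, markers, items and chains, and each uses $\log^{O(1)}N$ words. This proves Theorem 1. ∎

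## 6. Proof of Theorem 2

After reflecting one axis, a dominance query $(x,y)$ asks for the number $\gamma$ of stored points $(x',y')$ with $x'\ge x$ and $y'\le y$.

Use letters $\mathtt a<\mathtt b<\mathtt c<\mathtt d$. The initial text begins with $U$ *slots*, each equal to $\mathtt c^{U+1}\mathtt a\,\mathtt c^{U+1}$. It ends with a fixed part containing, for each $y\in[1..U]$, exactly $U+1$ copies of $\mathtt c^U\mathtt d\,\mathtt c^y\mathtt b$. Its length is $n=\Theta(U^3)$. The initial memory state is independent of the points, so it is free in the cell-probe model.

To insert $(x',y')$, make three substitutions in an unused slot, creating $\mathtt a\,\mathtt c^{x'}\mathtt d\,\mathtt c^{y'}\mathtt a$ around its middle letter.

The suffixes that are at least $\mathtt c^x\mathtt d$ are exactly those beginning with $\mathtt c^i\mathtt d$ for some $0\le i\le x$. Their number is
$$G(x)=(x+1)U(U+1)+\sum_{(x',y')}\bigl(\min(x,x')+1\bigr).$$
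A binary tree of counts and sums provides $G(x)$ in $O(\log U)$ time per insertion or query.

The suffixes beginning with $\mathtt c^x\mathtt d$ come from the fixed copies and from the points with $x'\ge x$. They are ordered by the length of the next run of $\mathtt c$'s. For equal lengths, points precede fixed copies. Hence the suffixes from the $U+1$ copies with parameter $y$ have ranks
$$n-G(x)+(y-1)(U+1)+\gamma+i,\qquad i=1,\dots,U+1.$$
Their relative order is known in advance, because the fixed part ends the text.

One ISA query at the smallest of these suffixes reveals $\gamma$. Alternatively, since $0\le\gamma\le U$, one SA query at rank $n-G(x)+y(U+1)$ returns the copy with $i=U+1-\gamma$. This also reveals $\gamma$. ∎
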